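\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ov}{\overline}
\newcommand{\dloc}{d_{\mathrm{loc}}}

\title[Local dimension of the Lagrange spectrum]
{Local Hausdorff dimension of the Lagrange spectrum near Hall's ray}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hausdorff dimension, Lagrange spectrum, Markov spectrum, Hall's ray, continued fractions}


\begin{document}

\begin{abstract}
Moreira asked whether the local Hausdorff dimension of the Lagrange spectrum $L$ is non-decreasing on the set $L'$ of its non-isolated points. To the right of $t_1=3.334384\ldots$, the question is whether this local dimension equals one at every point of $L'$.

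We show that the answer is positive on the whole half-line $[4.521,\infty)$ and on five explicit intervals further down, among them $[\sqrt{12},3.84]$. These regions include the recently discovered Cantor sets of boundary points of $L$. At the same points we also determine the Hausdorff dimension of the set of numbers with that exact approximation constant. We do not settle the question on the rest of the line.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Lagrange and Markov spectra}

The best constant of approximation of an irrational number $x$ is
$$k(x)=\limsup_{q\to\infty}\,(q\|qx\|)^{-1},$$
and the finite values of $k$ form the \emph{Lagrange spectrum} $L$. We shall use Perron's symbolic description of $L$. For $\theta=(a_n)_{n\in\mathbb Z}\in\mathbb N^{\mathbb Z}$, put
$$\lambda_j(\theta)=a_j+[0;a_{j+1},a_{j+2},\dots]+[0;a_{j-1},a_{j-2},\dots],$$
$$m(\theta)=\sup_{j\in\mathbb Z}\lambda_j(\theta),\qquad \ell(\theta)=\limsup_{j\to+\infty}\lambda_j(\theta).$$
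Then $k([0;a_1,a_2,\dots])=\ell(\theta)$, so $L$ is the set of finite values of $\ell$. The finite values of $m$ form the \emph{Markov spectrum} $M$. Both sets are closed and $L\subset M$; see \cite{CF}.

Writing $\dim$ for Hausdorff dimension, we recall the following facts.
\begin{itemize}
\item Freiman \cite{Fr} showed that the largest half-line in $L$, called Hall's ray, is $[c_F,\infty)$ with $c_F=4.527829566\ldots$. It is preceded by a gap $(\nu_F,c_F)$.
\item Moreira \cite{Mo1} proved that $D(t):=\dim k^{-1}((-\infty,t])$ is continuous and that
$$d(t):=\dim(L\cap(-\infty,t))=\min\{1,2D(t)\}.$$
The first point where $d=1$ is $t_1=3.334384\ldots$ \cite{MMPV}.
\item Jeffreys, Matheus and Moreira \cite{JMM} showed that gaps accumulate at $\nu_F$. Erazo, Matheus and Moreira \cite{EMM} proved that the boundary of $L$ has positive dimension near $4.0805$, near $4.5213$ and near $\nu_F$.
\item Yamada \cite{Ya} gave a computer-assisted proof that
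\begin{equation}\label{e.Yamada}
[4.52173315,\ 4.52762938]\subset L.
\end{equation}
\end{itemize}

\subsection{Local dimension and level sets}

The function $d$ gives no information about $L$ beyond $t_1$. A finer invariant is the local dimension
$$\dloc(t)=\lim_{\varepsilon\to0}\dim\big(L\cap(t-\varepsilon,t+\varepsilon)\big).$$
The first problem listed in \cite{Mo1} asks whether $\dloc$ is non-decreasing on the set $L'$ of non-isolated points of $L$. Since $\dloc(t_1)=1$, the part of the problem to the right of $t_1$ reads as follows.

\begin{quote}
Is $\dloc(t)=1$ for every $t\in L'$ with $t\geq t_1$?
\end{quote}

For $M$ the corresponding statement is false. Matheus and Moreira \cite{MM} found an interval near $3.709$ in which $M$ has positive dimension less than $0.6$. As observed in \cite{EMM}, a similar drop for $L$ would destroy the expected Cantorval-like structure of $L'$ between $t_1$ and $\nu_F$.

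A companion problem is to compute $\dim k^{-1}(t)$. Moreira and Villamil \cite{MV} proved that
\begin{equation}\label{e.MV}
\dim k^{-1}(t)=D(t)\qquad\text{for all } t\in\ov{\operatorname{int}L},
\end{equation}
and at such points $\dloc(t)=1$ trivially. Villamil \cite{Vi} treated the points at which $D$ attains a value for the first time. Neither result is known to apply to an arbitrary non-isolated point of $L$, in particular in a region where $L$ has infinitely many gaps.

\subsection{Statement of the main result}

Let $\mathcal I$ be the union of the half-line $[4.521,\infty)$ and the intervals
$$[3.36,3.40],\quad[\sqrt{12},3.84],\quad[3.88,3.92],\quad[3.947,3.969],\quad[4.08,4.11].$$

\begin{theorem}\label{t.A}
Let $t\in\mathcal I$.
\begin{itemize}
\item[(i)] If $t\in L'$, then $\dloc(t)=1$.
\item[(ii)] If $t\in L'$, then $\dim k^{-1}(t)=D(t)$.
\item[(iii)] If $t\in M\setminus L$, then every sequence $\theta$ with $m(\theta)=\lambda_0(\theta)=t$ is eventually periodic on at least one side.
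\end{itemize}
\end{theorem}

\begin{remark}
The set $\mathcal I$ contains neighborhoods of the three places where boundary of positive dimension was found in \cite{EMM}, and of the interval near $3.709$ where the local dimension of $M$ drops. By (ii), the function $t\mapsto\dim k^{-1}(t)$ is continuous and non-decreasing on $L'\cap\mathcal I$.
\end{remark}

\begin{remark}
Theorem \ref{t.A} is only a partial answer to Moreira's question, since it says nothing outside $\mathcal I$. Berstein's conjecture $[4.1,4.52]\subset L$ (see \cite{EMM}) would extend it to $[4.08,4.52]$, but other windows would remain.

The computer-assisted result \eqref{e.Yamada} is used only for $4.5219\leq t<4.5276$. Each numerical inequality in our own arguments is the evaluation of a short continued fraction.
\end{remark}

\section{Proof of the main result}

The plan is to show that, at the levels under consideration, all infinite transitive subshifts below a given level are connected to one another. A word of value close to $t$ can then be surrounded by words from a subshift of almost full dimension.

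The connections come from a monotonicity principle: a continuation lying between two admissible continuations cannot violate a constraint located in the past. This principle underlies the extraction of complete subshifts in \cite{Mo1} and \cite{CMM}. It was used in \cite{MM} and \cite{MV} to show that a subshift which fails to connect must have restricted continuations, hence small dimension. Here we apply it to an \emph{endpoint} of the gap that separates the two continuations. At our levels such an endpoint can be written down explicitly, and no exceptional subshift is left.

\subsection{Some preliminaries}

Let $\Sigma_s=\{\theta: m(\theta)\leq s\}$. It is a compact set, invariant under the shift and under transposition (reversal). A word is \emph{forbidden} at level $s$ if it occurs in no sequence of $\Sigma_s$; its transpose is then forbidden too.

For $\alpha=(a_1,a_2,\dots)$ and $\pi=(\dots,a_{-1},a_0)$ we write
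$$[\alpha]=[0;a_1,a_2,\dots],\qquad[\pi]=[0;a_0,a_{-1},\dots],$$
and we denote by $\pi|\alpha$ the bi-infinite concatenation. A bar denotes periodic repetition. For a finite word $w=w_1\dots w_n$, let
$$F_w(x)=[0;w_1,\dots,w_{n-1},w_n+x].$$
This map is increasing for even $n$ and decreasing for odd $n$.

The two continued fractions in $\lambda_j(\theta)$ are called the \emph{sides} of the digit $a_j$; they are read away from that digit. When we estimate $\lambda_j$ in a word, an asterisk marks $a_j$. If two sequences agree at all positions $|i|\leq N$, then their values of $\lambda_0$ differ by at most $\rho_N:=2^{2-N}$.

If all digits are at most $2$, $3$ or $4$, then all sides lie respectively in
\begin{equation}\label{e.ranges}
[0.3660,0.7321],\qquad[0.2637,0.7913],\qquad[0.2071,0.8285].
\end{equation}
By looking at the largest digit, we see that the digits in $\Sigma_s$ are at most $2$ if $s<3.52$, at most $3$ if $s<4.41$, and at most $4$ if $s<5$. We shall often use the bounds
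\begin{equation}\label{e.table}
\begin{array}{ll}
F_1(0.7913)>0.5582,\qquad & F_{11}(0.7913)<0.6418,\\
F_2(0.7913)>0.3582, & F_{12}(0.7913)<0.7363,\\
F_{12}(0.2637)>0.6935, & F_{31}(0.7913)<0.2811,\\
F_{13}(0.2637)>0.7654, & F_2(0.2637)<0.4418,\\
F_{33}(0.2637)>0.3024, & F_3(0.2637)<0.3065.
\end{array}
\end{equation}

For a finite set $B$ of words, let $\Sigma(B)$ be the subshift of bi-infinite concatenations of words of $B$, and let
$$K(B)=\{[\beta_1\beta_2\dots]:\beta_i\in B\}.$$
We write $B^T$ for the set of transposed words. We need two results of Moreira.

\begin{theorem}[{\cite[Lemma 2]{Mo1}}]\label{t.extraction}
Given $t>3$ and $0<\eta<1$, there are $\delta>0$ and a finite set of words $B$ such that $\Sigma(B)\subset\Sigma_{t-\delta}$ and $\dim K(B)>(1-\eta)D(t)$.
\end{theorem}

We may assume that the words of $B$ have a common length. Indeed, let $\sigma<\dim K(B)$. The sum of the $\sigma$-th powers of the lengths of the cylinders of $n$-fold concatenations grows exponentially in $n$, while these concatenations have only $O(n)$ different word lengths. So the words of one length give an arbitrarily large sum. By bounded distortion, they generate a Cantor set of dimension at least $\sigma$.

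\begin{theorem}[{\cite[Propositions 1 and 2]{Mo1}, \cite{Mo2}}]\label{t.sum}
Let $B$ consist of at least two words of a common length, and let $v,v'$ be finite words. Then
$$\dim\big(F_v(K(B^T))+F_{v'}(K(B))\big)=\min\{1,2\dim K(B)\}.$$
\end{theorem}

\subsection{Forks and connection of subshifts}

A \emph{fork} at level $s$ is a pair of sequences $\pi|\alpha$ and $\pi|\alpha'$ in $\Sigma_s$, with the same past $\pi$, such that $a_1<a_1'$. In particular $[\alpha']<[\alpha]$.

\begin{lemma}\label{l.between}
Given a fork at level $s$ and a word $\xi=(x_1,x_2,\dots)$ with $[\alpha']\leq[\xi]\leq[\alpha]$, we have $\lambda_j(\pi|\xi)\leq s$ for all $j\leq1$.
\end{lemma}

\begin{proof}
For fixed $\pi$ and $j\leq1$, the number $\lambda_j(\pi|\xi)$ is a monotone function of $[\xi]$. (For $j=1$ it equals $[\pi]+1/[\xi]$.) Hence it lies between $\lambda_j(\pi|\alpha)$ and $\lambda_j(\pi|\alpha')$.
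\end{proof}

The hypothesis of Lemma \ref{l.between} holds whenever $a_1<x_1<a_1'$. It also holds in each of the following two situations.
\begin{itemize}
\item[(D)] We have $x_1=a_1$. For every $j\geq2$, increasing $x_j$ (if $j$ is odd) or decreasing $x_j$ (if $j$ is even) makes $\pi x_1\dots x_j$ end with a forbidden word.
\item[(U)] We have $x_1=a_1'$. For every $j\geq2$, decreasing $x_j$ (if $j$ is odd) or increasing $x_j$ (if $j$ is even) makes $\pi x_1\dots x_j$ end with a forbidden word.
\end{itemize}
Indeed, comparing first differing digits gives $[\xi]\leq[\alpha]$ under (D) and $[\xi]\geq[\alpha']$ under (U). The other inequality is decided by the first digit.

Call a finite word $p$ \emph{symmetric} if its transpose is one of its cyclic permutations.

\begin{definition}
A level $s$ has the \emph{escape property} if there are symmetric words $p_0,\dots,p_r$ such that:
\begin{itemize}
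\item[(a)] for every fork at level $s$ there is a word $\xi$, ending with some $\ov{p_i}$, such that $\pi|\xi\in\Sigma_s$;
\item[(b)] for each $1\leq i\leq r$, some sequence in $\Sigma_s$ has left tail $\ov{p_0}$ and right tail $\ov{p_i}$.
\end{itemize}
\end{definition}

Let $G(s,N)$ be the finite directed graph whose vertices and edges are the words of lengths $2N$ and $2N+1$ occurring in $\Sigma_s$. Every sequence in $\Sigma_s$ is a bi-infinite path in $G(s,N)$, and every bi-infinite path belongs to $\Sigma_{s+\rho_N}$. By a \emph{component} we mean a strongly connected component. A transitive subshift of $\Sigma_s$ lies in a single component. The bi-infinite paths in a component that has an edge but is not a cycle form an infinite transitive subshift.

\begin{proposition}\label{p.connect}
If $s$ has the escape property, then for every $N$ all infinite transitive subshifts of $\Sigma_s$ lie in the same component of $G(s,N)$.
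\end{proposition}

\begin{proof}
The words $p_i$ are symmetric. So by (b) and transposition, the periodic sequences $\ov{p_i}$ lie in one component $C$.

Let $X\subset\Sigma_s$ be an infinite transitive subshift. Since $X$ is infinite, it has words of every length with two different extensions to the right. By compactness it contains a fork. By (a), there is a path from the component of $X$ to $C$.

Apply the same argument to the transpose of $X$, and transpose the resulting path. This gives a path from $C$ to the component of $X$.
\end{proof}

\subsection{The escape property for digits at most three}

\begin{proposition}\label{p.low}
Every level in
$$[3.36,3.405)\cup[\sqrt{12},3.8402)\cup[3.88,3.923)\cup[3.947,3.97)\cup[4.08,4.116)$$
has the escape property.
\end{proposition}

\begin{proof}
In each case we list some forbidden words and choose $\xi$ so that Lemma \ref{l.between} applies. It then remains to bound $\lambda_j(\pi|\xi)$ for $j\geq2$. A digit $1$ always has value less than $3$, and a digit $2$ has value less than $3.6$.

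\medskip
\noindent\emph{Case 1: $3.36\leq s<3.405$.} The digits are $1$ and $2$. The word $212^*12$ is forbidden, because $2+2F_{12}(0.366)>3.405$. Hence
$$\xi=2\,\ov{212111}$$
satisfies (U). Each digit $2$ at a position $j\geq2$ has one side beginning with $2$ or $11$, hence less than $0.634$. Its other side begins with $122$ or $1211$, hence is less than $F_{12}(0.634)<0.725$. So $\lambda_j<3.36$, and we take $p_0=212111$.

\medskip
In the remaining cases the digits are at most $3$. By \eqref{e.table},
\begin{equation}\label{e.basic}
\begin{array}{ll}
\lambda>3.916 &\text{in } 13^*2 \text{ and } 13^*1,\\
\lambda>3.957 &\text{in } 213^* \text{ and } 313^*.
\end{array}
\end{equation}
More precisely, $\lambda>4.116$ in $13^*1$ and $\lambda>4.029$ in $313^*$.

\medskip
\noindent\emph{Case 2: $\sqrt{12}\leq s<3.8402$.} We claim that $13$ is forbidden. By \eqref{e.basic}, every $13$ extends to $1133$ and every $31$ extends to $3311$. Hence, in $113^*3$, the left side is $F_{11}(x)$ with $x>0.3024$, and the right side is $F_3(y)$ with $y<0.6418$. The claim follows from
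$$3+F_{11}(0.3024)+F_3(0.6418)>3.8402.$$
Therefore $\xi=a_1\,\ov{12}$ satisfies (D).

If $\pi$ contains no digit $3$, then $m(\pi|\xi)\leq\sqrt{12}$. Otherwise $s\geq3.52$, while $\lambda_j<2+2(0.7363)<3.48$ for $j\geq2$. We take $p_0=12$.

\medskip
\noindent\emph{Case 3: $3.88\leq s<3.923$.} The word $213$ is forbidden by \eqref{e.basic}. So is $23^*1$: since $312$ is forbidden, its value exceeds $3+F_2(0.7363)+0.5582>3.923$.

If $a_1'=3$, take $\xi=\ov{21}$. Then either $a_1<x_1<a_1'$ or (D) holds.

If $a_1'=2$, take $\xi=\ov{23}$, which satisfies (U). Its digits $3$ have value less than
$$3+[\ov{23}]+0.4418<3.879.$$
The same bound shows that $\ov{12}\,|\,\ov{32}\in\Sigma_s$. We take $p_0=12$ and $p_1=23$.

\medskip
In the last two cases $131$ is forbidden. So every side in $\Sigma_s$ is less than $F_{13}(0.4418)<0.7749$, and every side beginning with $11$ is less than $0.6397$. The sequences $\pi|\xi$ chosen below also avoid $131$, so the same bounds apply to them.

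\medskip
\noindent\emph{Case 4: $3.947\leq s<3.97$.} The word $313$ is forbidden too, so all sides in $\Sigma_s$ exceed $F_3(0.7363)>0.2676$. Sides beginning with $2$ exceed $0.3603$, and sides beginning with $1$ exceed $0.5634$. The following words are therefore forbidden:
$$\begin{array}{ll}
b213^*\ (b\leq2): & 3+F_{12}(0.3603)+0.2676>3.97,\\
b23^*1\ (b\geq2): & 3+F_2(0.4418)+0.5634>3.97,\\
1113^*2: & 3+F_{111}(0.7749)+0.3603>3.97,\\
333^*12: & 3+0.3024+0.6935>3.97.
\end{array}$$
Let $a_0$ be the last digit of $\pi$. We choose $\xi$ as follows:
$$\begin{array}{lll}
a_1'=3,\ a_0\leq2: & \xi=\ov{21}, & \text{(D), or } a_1<x_1<a_1';\\
a_1'=3,\ a_0=3: & \xi=33\,\ov{111333}, & \text{(U)};\\
a_1'=2,\ a_0\geq2: & \xi=\ov{23}, & \text{(U)};\\
a_1'=2,\ a_0=1: & \xi=11\,\ov{333111}, & \text{(D)}.
\end{array}$$
The first and third tails were estimated in Case 3. In the other two, every digit $3$ at a position $j\geq2$ has one side beginning with $3$ and the other beginning with $3$ or $11$. Its value is less than $3+0.3065+0.6397<3.947$.

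The sequences $\ov{12}\,|\,\ov{32}$ and $\ov{12}\,|\,\ov{333111}$ lie in $\Sigma_s$ by the same bounds. We take $p_0=12$, $p_1=23$ and $p_2=333111$.

\medskip
\noindent\emph{Case 5: $4.08\leq s<4.116$.} Besides $131$, the following words are forbidden:
$$\begin{array}{ll}
313^*2: & 3+0.7654+0.3582>4.12,\\
323^*1b\ (b\geq2): & 3+F_{23}(0.2637)+0.6935>4.12.
\end{array}$$

If $a_1'=3$, then $\xi=3\,\ov{3133}$ satisfies (U). Every digit $3$ at a position $j\geq2$ has one side beginning with $3$ and the other beginning with $3$ or $133$. Its value is less than
$$3+0.3065+F_{13}(0.3065)<4.075.$$

If $a_1'=2$, then $\xi=11\,\ov{323111}$ satisfies (D). Its digits $3$ have sides beginning with $11$ and with $2311$, so their values are less than
$$3+0.6397+F_{23}(0.6397)<4.0794.$$
These two bounds also show that $\ov{1333}\,|\,11\,\ov{323111}\in\Sigma_s$. We take $p_0=1333$ and $p_1=323111$.
\end{proof}

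\subsection{The escape property near Hall's ray}

\begin{proposition}\label{p.high}
Every level in $[4.521,4.5219)\cup[4.5276,4.528)$ has the escape property.
\end{proposition}

\begin{proof}
The digits are at most $4$. The words $14$ and $24$ are forbidden, because $4+F_2(0.8285)+0.2071>4.56$.

In a sequence where $4$ is never adjacent to $1$ or $2$, every side is at most $[\ov{13}]<0.7913$ and at least $F_{43}(0.2071)>0.2319$. Sides beginning with a digit at most $3$ still exceed $0.2637$, and sides beginning with $4$ are less than $F_4(0.2319)<0.2364$. These bounds apply to $\Sigma_s$ and to all the sequences $\pi|\xi$ below.

\medskip
\noindent\emph{Case 1: $4.521\leq s<4.5219$.} The following words are forbidden:
$$\begin{array}{ll}
313^*13: & 3+2F_{13}(0.2319)>4.527,\\
34^*3: & 4+2(0.2637)>4.527,\\
b34^*\ (b\geq2): & 4+F_{32}(0.2319)+0.2319>4.5219,\\
3131213^*1312: & 3+F_{121313}(0.2319)+F_{1312}(0.2319)>4.5229.
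\end{array}$$
Consider the symmetric word
$$P=313121313111.$$
We use two properties of $\ov P$.

First, $[\ov P]$ is a lower bound for every side in $\Sigma_s$ that begins with a digit at most $3$. Indeed, the digits of $\ov P$ at even positions are all $1$. A digit at an odd position $j\geq3$ cannot be increased without creating $14$, $31313$ or $31312131312$.

Secondly, suppose that $\ov P$ is appended to a past $\pi_0$ with $[\pi_0]<0.6418$. Then all digits of $\ov P$ have value less than $4.521$. The first and fourth digits $3$ of each period have a side less than $0.6418$, so their values are less than $4.44$. The second and third have one side beginning with $12$, and the other side equal to $F_{13}(x)$ with $x<0.6418$. Their values are less than
$$3+0.7363+F_{13}(0.6418)<4.5209.$$

Now consider a fork. There are three possibilities.

\begin{itemize}
\item If $a_1'=4$, then $\pi$ ends with $3$ or $4$, so $[\pi]<1/3$. We take $\xi=\ov P$. Since $a_1\leq3$, the first property gives $[\alpha']<[\xi]\leq[\alpha]$.

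\item If $a_1'\leq3$ and $a_2'\leq3$, we take $\xi=a_1'\,\ov P$. The first property gives $[\alpha']\leq[\xi]<[\alpha]$. The past of $\ov P$ ends with $2$ or $3$, so the second property applies.

\item Otherwise $\alpha'$ begins with $34$, and hence $\pi$ ends with $1$. We take
$$\xi=3444311\,\ov P.$$
This word satisfies (U): positions $3$, $5$ and $6$ are controlled by the forbidden words $41$, $42$, $343$ and $43b$ ($b\geq2$), and positions $j\geq8$ by the first property. Every digit $4$ of $\xi$ has one side beginning with $4$ and the other beginning with $4$ or $31$. Its value is less than $4+0.2364+0.2811<4.518$. The digit $3$ at position $5$ has value less than $4$, and the past of $\ov P$ ends with $11$.
\end{itemize}
In each case $\pi|\xi\in\Sigma_s$, and we take $p_0=P$.

\medskip
\noindent\emph{Case 2: $4.5276\leq s<4.528$.} At these levels we no longer exclude $31313$, so a second periodic tail is needed. The following words are forbidden:
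$$\begin{array}{ll}
b313^*13\ (b\leq3): & 3+0.7654+F_{13}(0.2319)>4.529,\\
234^*3: & 4+F_{32}(0.2319)+0.2637>4.55.
\end{array}$$
The words $444^*3b$ ($b\geq3$) and $444^*32b$ ($b\leq2$) are forbidden as well, because their values are at least
$$4+F_{44}(0.2319)+F_{322}(0.7913)>4+0.23605+0.29205=4.5281.$$

Suppose first that $\pi$ does not end with $4$. We take
$$\xi=a_1\,1\,\ov{313121}\quad\text{if } a_1\leq2,\qquad\xi=\ov{313121}\quad\text{if } a_1=3.$$
Condition (D) holds because $14$ and $b31313$ ($b\leq3$) are forbidden. If $a_1=3$, then $a_1'=4$, so $\pi$ ends with $3$ and $[\pi]<1/3$. Thus in all cases a digit $3$ at a position $j\geq2$ has one side less than $0.7363$ and the other equal to $F_{13}(x)$ with $x<0.7363$. Its value is less than
\begin{equation}\label{e.313121}
3+0.7363+F_{13}(0.7363)<4.5252.
\end{equation}

Suppose next that $\pi$ ends with $4$. Then $a_1=3$ and $a_1'=4$. We take
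$$\xi=4\,\ov{432344}.$$
Condition (U) holds because $41$, $42$, $4443b$ ($b\geq3$), $44432b$ ($b\leq2$) and $2343$ are forbidden.

The digits $3$ of $\xi$ have value less than $4$, and a digit $4$ lying between two $4$'s has value less than $4.5$. Any other digit $4$ at a position $j\geq2$ has sides beginning with $44$ and with $32344$. After $44$ comes a digit $3$ or $4$, so the first side is at most $F_{443}(0.2319)<0.236293$. The second is at most $F_{32344}(0.2319)<0.291284$. The value is therefore less than
\begin{equation}\label{e.444323}
4+0.236293+0.291284<4.5276.
\end{equation}

Finally, consider $\ov{323444}\,|\,\ov{313121}$. Its last digit $4$ has value less than $4+0.2364+0.2811$, and the digit $3$ that follows has value less than $4.03$. All other digits are covered by the estimates leading to \eqref{e.313121} and \eqref{e.444323}. So this sequence lies in $\Sigma_s$, and we take $p_0=323444$ and $p_1=313121$.
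\end{proof}

\subsection{Dimension of the spectrum and of the level sets}

Throughout this subsection, $[a,b)$ is one of the intervals in Propositions \ref{p.low} and \ref{p.high}. We fix $t\in L'\cap[a,b)$ and $0<\eta<1$, and we take $\delta$ and $B$ from Theorem \ref{t.extraction}. The symbols $\beta^-$ and $\beta^+$ stand for left-infinite and right-infinite concatenations of words of $B$.

The constructions in Propositions \ref{p.local} and \ref{p.level} follow those of \cite{Mo1}. The next lemma is what places them at the prescribed point $t$.

\begin{lemma}\label{l.word}
For every $0<\varepsilon<\min\{\delta/2,b-t\}$ there is a finite word $W$ such that every sequence $\theta=\beta^-W\beta^+$ satisfies
$$t-\varepsilon<m(\theta)\leq t+\varepsilon,$$
and $\lambda_j(\theta)<t-\varepsilon$ at every position $j$ outside $W$.
\end{lemma}

\begin{proof}
Choose $N$ with $\rho_N<\varepsilon/4$, and put $s_0=t+\varepsilon/4$ and $s=t+\varepsilon/2$.

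If $\ell(\theta')\leq s_0$, then every limit of forward shifts of $\theta'$ lies in $\Sigma_{s_0}$. Hence a right tail of $\theta'$ is a path in a single component of $G(s_0,N)$. The components that are cycles account for only finitely many values of $\ell$. Since $t\in L'$, some component that is not a cycle carries a tail with $\ell>t-\varepsilon/4$.

The bi-infinite paths in this component form an infinite transitive subshift $X\subset\Sigma_s$. Moreover, one of its edges $w$ has the property that its central digit has value greater than $t-\varepsilon/2$ in every sequence containing $w$.

By Proposition \ref{p.connect}, $X$ and $\Sigma(B)$ lie in the same component of $G(s,N)$. Let $u$ be a concatenation of words of $B$ of length at least $2N$. There is a finite path in $G(s,N)$ whose word $W$ begins with $u$, contains $w$ and ends with $u$.

Every word of length $2N+1$ in $\theta=\beta^-W\beta^+$ lies in $W$ or occurs in $\Sigma(B)$. Therefore $m(\theta)\leq s+\rho_N\leq t+\varepsilon$. The presence of $w$ gives $m(\theta)>t-\varepsilon$. Finally, a word of length $2N+1$ centered outside $W$ occurs in $\Sigma(B)$, so the value at its center is at most $t-\delta+\rho_N<t-\varepsilon$.
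\end{proof}

\begin{proposition}\label{p.local}
We have $\dloc(t)\geq\min\{1,2\dim K(B)\}$.
\end{proposition}

\begin{proof}
Fix $\varepsilon$ and $W$ as in Lemma \ref{l.word}, and let $\theta=\beta^-W\beta^+$. We first check that $m(\theta)\in L$.

Let $\theta_n$ be the finite word made of $W$ and the $n$ nearest words of $B$ on each side of it. Let $\widetilde\theta$ be a sequence with right half $\theta_1\theta_2\theta_3\dots$. Every limit of forward shifts of $\widetilde\theta$ is a shift of $\theta$ or an element of $\Sigma(B)$, and $\theta$ is such a limit. Since $m(\theta)>t-\delta$, we get $\ell(\widetilde\theta)=m(\theta)$.

The space of pairs $(\beta^-,\beta^+)$ is compact. It is the union, over the finitely many positions $j$ of $W$, of the closed sets on which $m(\theta)=\lambda_j(\theta)$. One of these sets has non-empty interior, so it contains a product of two cylinders. On this product the values of $m$ form a set
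$$c+F_v(K(B^T))+F_{v'}(K(B))\subset L\cap[t-\varepsilon,t+\varepsilon],$$
for a digit $c$ and finite words $v$ and $v'$. We apply Theorem \ref{t.sum} and let $\varepsilon\to0$.
\end{proof}

\begin{proposition}\label{p.level}
We have $\dim k^{-1}(t)\geq\dim K(B)$.
\end{proposition}

\begin{proof}
Let $W_n$ be the words given by Lemma \ref{l.word} for a sequence $\varepsilon_n\to0$. Choose integers $r_1<r_2<\dots$ such that
$$r_{n+1}-r_n\to\infty\qquad\text{and}\qquad|W_1|+\dots+|W_n|=o(r_n).$$
For $x=[\beta_1\beta_2\dots]\in K(B)$, let $h(x)$ be the number obtained by inserting $W_n$ after $\beta_{r_n}$ for every $n$.

As $j\to\infty$, the expansion of $h(x)$ agrees, on a window around $j$ of radius tending to infinity, with a sequence $\beta^-W_n\beta^+$ for which $n\to\infty$. By Lemma \ref{l.word}, the values at these positions are at most $t+o(1)$. Each $W_n$ also contains a position of value at least $t-o(1)$. Hence $k(h(x))=t$.

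Suppose that $x$ and $x'$ first differ in the $(r+1)$-th word of $B$. Only $o(r)$ digits are inserted before that word, and all digits are at most $4$. The standard estimates for continued fraction cylinders give
$$|h(x)-h(x')|\geq e^{-o(r)}|x-x'|\qquad\text{and}\qquad|x-x'|\leq Ce^{-cr},$$
with constants $C,c>0$. So $h^{-1}$ is H\"older continuous with every exponent less than one, and $\dim h(K(B))\geq\dim K(B)$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t.A}}

Suppose first that $t$ lies in Hall's ray or in the interval \eqref{e.Yamada}. Then (i) is clear, (ii) is \eqref{e.MV}, and (iii) is empty. Every other point of $\mathcal I$ lies in one of the intervals $[a,b)$ of Propositions \ref{p.low} and \ref{p.high}.

Let $t\in L'\cap[a,b)$. Letting $\eta\to0$ in Propositions \ref{p.local} and \ref{p.level}, we obtain
$$\dloc(t)\geq\min\{1,2D(t)\}=d(t)\qquad\text{and}\qquad\dim k^{-1}(t)\geq D(t).$$
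Since $t>t_1$, we have $d(t)=1$. Also $\dim k^{-1}(t)\leq D(t)$ by the definition of $D$. This proves (i) and (ii).

For (iii), let $m(\theta)=\lambda_0(\theta)=t\in[a,b)$, and suppose that $\theta$ is eventually periodic on neither side. Take $N$ so large that $t+\rho_N<b$. The two tails of $\theta$ lie in components of $G(t,N)$ that are not cycles, and these components define infinite transitive subshifts of $\Sigma_{t+\rho_N}$.

By Proposition \ref{p.connect}, the graph $G(t+\rho_N,N)$ contains a path from the right tail of $\theta$ back to its left tail. It therefore contains a closed path through the edge $a_{-N}\dots a_N$. The corresponding periodic sequence has Lagrange value in $[t-\rho_N,t+2\rho_N]$. Since $N$ is arbitrary and $L$ is closed, $t\in L$. This proves (iii) and completes the proof of Theorem \ref{t.A}. \qed

\end{document}
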